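\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs,xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\inv}{^{-1}}
\newcommand{\pf}{^{\mathrm{pf}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\SL}{SL}
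\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\title{The inverse Galois problem for\\ totally disconnected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The automorphism group of a field extension of finite transcendence degree is totally disconnected and locally compact (t.d.l.c.). In transcendence degree zero one obtains exactly the profinite groups, and the inverse Galois problem for \tdlc groups asks whether finite transcendence degree similarly accounts for all \tdlc groups. We show that it does not. There are a non-trivial finitely presented group and a non-discrete compactly generated simple \tdlc group that have no non-trivial action on any extension of finite transcendence degree, in any characteristic. In the opposite direction, we prove that the groups that do occur form a class stable under passing to closed subgroups, and that every closed group of automorphisms of a tree of bounded valence occurs in transcendence degree one. In particular, many non-algebraic simple groups are Galois groups. We also show that, in characteristic zero, the least transcendence degree in which $\PSL_N(\Zb)$ occurs is $N-1$ for $N\geq 3$.
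\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\begin{flushright}
\begin{minipage}[t]{0.6\linewidth}\itshape\small
\dots l'application \`a l'analyse transcendante de la th\'eorie de l'ambigu\"it\'e\dots

\hfill\upshape (\'Evariste Galois, letter to Auguste Chevalier, 1832)
\end{minipage}
\end{flushright}

\medskip

Galois theory leads out of the compact world as soon as one transcendental element is admitted. Let $K/k$ be a field extension, and give $\Aut(K/k)$ the topology of pointwise convergence on the discrete set $K$. If the extension is algebraic, this group is profinite. If it has finite transcendence degree, then the stabilizer of a transcendence basis is compact and open, so $\Aut(K/k)$ is a totally disconnected locally compact (t.d.l.c.) group. This point of view goes back to Piatetski-Shapiro--Shafarevich \cite{PSS} and Shimura \cite[Chapter~6]{Shimura}, whose main example is the field of modular functions, with automorphism group $\GL_2(\mathbf A_f)/\Qb^\times$. Such groups also appear in the work of Rovinsky on motives \cite{Rovinsky} and of Krishnamoorthy on correspondences between curves \cite{Krish}.

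Let us say that a topological group is \textit{Galois in dimension $n$} if it is isomorphic to $\Aut(K/k)$ for some extension of transcendence degree at most $n$, and that it is \textit{Galois} if this holds for some finite $n$. Both fields may depend on the group. Replacing $k$ by the field of invariants, one can always arrange that $k$ is exactly the fixed field.

By a theorem of Leptin \cite{Leptin} and Waterhouse \cite{Waterhouse}, the groups that are Galois in dimension zero are precisely the profinite groups. If no bound is placed on the transcendence degree, every abstract group is the automorphism group of a field extension; see Fried--Koll\'ar \cite{FK} and Dugas--G\"obel \cite{DG}. The locally compact case lies between these two results, and the problem of which groups occur is raised by Caprace and Monod in the section on Galois groups of their problem list \cite{CM}. Its basic form is the following question: \textit{Is every \tdlc group Galois?} The question is of particular interest for the class $\Ss$ of compactly generated, topologically simple \tdlc groups that are not discrete. The members of $\Ss$ that arise from automorphic functions are algebraic groups over local fields, and one would like to know whether any others occur.

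We answer the first question in the negative, both for discrete groups and for $\Ss$. We also show that many non-algebraic members of $\Ss$ are Galois. We do not attempt to classify all Galois groups; two cases that we cannot decide are recorded at the end of the article.

\subsection{Groups that are not Galois}

Our main result excludes all abstract homomorphisms, and it does so in every dimension and every characteristic at once.

\begin{thm}[See Theorem~\ref{thm:fp}]
Every finitely presented group embeds in a finitely presented group $\Gamma$ such that, for every field extension $K/k$ of finite transcendence degree, every homomorphism $\Gamma\to\Aut(K/k)$ is trivial.
\end{thm}

\begin{cor}[See Corollary~\ref{cor:simple}]
There is an abstractly simple group $G\in\Ss$ such that every homomorphism from $G$ to a Galois group is trivial. In particular, $G$ is not Galois.
\end{cor}

When $K$ is finitely generated over $k$, the group $\Aut(K/k)$ consists of birational transformations, and restrictions on its subgroups are known. Cornulier \cite{Cornulier} proves that its finitely generated subgroups have solvable word problem, and Cantat--Xie \cite{CX} bound the rank of the groups $\SL_N(\Zb)$ that it can contain in characteristic zero. Neither restriction holds for general $K$, since every residually finite group acts faithfully on an algebraic extension. Our approach is to find hypotheses on a group which force it to preserve a subfield that is, up to inseparability, finitely generated. The same approach extends the theorem of Cantat--Xie to arbitrary extensions.

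\begin{thm}[See Theorem~\ref{thm:SLN} and Corollary~\ref{cor:SLN}]
Let $N\geq 3$, and let $K/k$ be an extension of fields of characteristic zero whose transcendence degree is less than $N-1$. Then every homomorphism $\SL_N(\Zb)\to\Aut(K/k)$ has relatively compact image.

The discrete group $\PSL_N(\Zb)$ is Galois in dimension $n$ over a field of characteristic zero if and only if $n\geq N-1$.
\end{thm}

\subsection{Groups that are Galois}

To realize a group, it turns out to be enough to embed it.

\begin{thm}[See Theorem~\ref{thm:closed}]
If $G$ is Galois in dimension $n$, then so is every closed subgroup of $G$, in the same characteristic.
\end{thm}

We construct the required embeddings for groups acting on trees.

\begin{thm}[See Theorem~\ref{thm:trees}]
Let $T_1,\dots,T_n$ be trees of bounded valence. Every closed subgroup of $\Aut(T_1)\times\dots\times\Aut(T_n)$ is Galois in dimension $n$, in every characteristic.
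\end{thm}

Thus the non-algebraic simple groups of Tits \cite{Tits} and Burger--Mozes \cite{BM1} acting on regular trees of finite valence are Galois in dimension one. The finitely presented simple groups of \cite{BM2} are Galois in dimension two. Moreover, although a group in $\Ss$ need not be Galois, it is always covered by a group that is.

\begin{cor}[See Corollary~\ref{cor:cover}]
Every $G\in\Ss$ is the quotient, by a discrete free normal subgroup, of a group that is Galois in dimension one.
\end{cor}

\subsection{Structure of article}

Section~\ref{sec:prelim} states the background results. Section~\ref{sec:bounded} introduces bounded subgroups of Galois groups, and Section~\ref{sec:none} uses them to prove the main theorem. The positive results are in Sections~\ref{sec:closed} and~\ref{sec:examples}. Apart from Corollary~\ref{cor:SLN}, these two sections can be read directly after \S\ref{sec:fields}.

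\section{Preliminaries}\label{sec:prelim}

Two subgroups of a group are \textit{commensurate} if their intersection has finite index in each. The perfect closure of a field $F$ is written $F\pf$, and $p$ denotes the characteristic exponent. In characteristic zero we thus have $p=1$ and $F\pf=F$.

\subsection{Automorphism groups of fields}\label{sec:fields}

We use the following standard facts freely. If $K/E$ is algebraic, then $\Aut(K/E)$ is profinite. If $\Omega$ is an algebraic closure of $F$, then the fixed field of $\Aut(\Omega/F)$ is $F\pf$. An intermediate field of a finitely generated extension is finitely generated.

\begin{lem}\label{lem:embedding}
Let a \tdlc group $G$ act faithfully on a field $K$ by $k$-automorphisms. Suppose that every element of $K$ has open stabilizer, and that some finite subset of $K$ has compact pointwise stabilizer. Then $\rho\colon G\to\Aut(K/k)$ is an isomorphism onto a closed subgroup.
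\end{lem}

\begin{proof}
The map $\rho$ is continuous and injective, and there is an open subgroup $O\leq\Aut(K/k)$ such that $C:=\rho\inv(O)$ is compact and open. Hence $\rho$ maps $C$ homeomorphically onto the compact group $\rho(G)\cap O$. It follows that $\rho$ is open onto its image. The image is a locally closed subgroup, so it is closed.
\end{proof}

\subsection{The scale and commensuration}

The \textit{scale} of an element $g$ of a \tdlc group, due to Willis \cite{Willis94,Willis01}, is the least value $s(g)$ of $[V:V\cap g\inv Vg]$ as $V$ ranges over the compact open subgroups.

\begin{thm}[{M\"oller, \cite{Moller}}]\label{thm:Moller}
For every compact open subgroup $U$, we have
\[
s(g)=\lim_{m\to\infty}[U:U\cap g^{-m}Ug^m]^{1/m}.
\]
\end{thm}

If $s(g)=s(g\inv)=1$, then $g$ normalizes a compact open subgroup. Indeed, there are compact open subgroups $V$ and $W$ with $gVg\inv\leq V$ and $gWg\inv\geq W$. Conjugation by $g$ therefore preserves Haar measure, and so $gVg\inv=V$.

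\begin{thm}[{Schlichting \cite{Schlichting}, Bergman--Lenstra \cite{BL}}]\label{thm:BL}
Let $U$ and $H$ be subgroups of a group. If the indices $[U:U\cap hUh\inv]$ are finite and bounded as $h$ ranges over $H$, then $H$ normalizes a subgroup $V$ commensurate with $U$.
\end{thm}

When $U$ is a compact open subgroup of a \tdlc group, the closure of $V$ is compact and open, and it is again normalized by $H$.

\subsection{Embedding theorems}

\begin{thm}\label{thm:comb}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:Miller} \textup{(Miller \cite{Miller81})} There is a non-trivial finitely presented group all of whose non-trivial quotients have unsolvable word problem.
\item\label{it:Higman} \textup{(Higman \cite{Higman})} Every finitely generated recursively presented group embeds in a finitely presented group.
\item\label{it:Rabin} \textup{(The Adian--Rabin construction, see \cite[\S3]{Miller92})} If $H$ is finitely presented and $1\neq w\in H$, then $H$ embeds in a finitely presented group that is normally generated by $w$.
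\item\label{it:Schupp} \textup{(See \cite{Schupp})} Every countable group embeds in a finitely generated simple group.
\end{enumerate}
\end{thm}

\begin{thm}[{Smith, \cite{Smith}}]\label{thm:Smith}
Let $M$ and $N$ be non-trivial closed transitive permutation groups. Suppose that both are compactly generated, have compact point stabilizers, and are generated by their point stabilizers. Then there is an abstractly simple group $\mathcal U(M,N)\in\Ss$ that contains isomorphic copies of $M$ and $N$.
\end{thm}

\section{Bounded subgroups}\label{sec:bounded}

Throughout this section, $K/k$ is an extension with a finite transcendence basis $t=(t_1,\dots,t_n)$. We fix an algebraic closure $\Omega$ of $K$ and put
\[
\mathcal G:=\Aut(\Omega/k),\qquad U:=\Aut(\Omega/k(t)).
\]
Thus $U$ is a compact open subgroup of the \tdlc group $\mathcal G$.

\subsection{Definition and basic properties}

For $g\in\mathcal G$, set $\delta(g):=[U:U\cap gUg\inv]$. This is the number of left cosets of $U$ in $UgU$, so $\delta(gh)\leq\delta(g)\delta(h)$. It is also the number of conjugates of the tuple $g(t)$ over $k(t)$, so it depends only on $g(t)$. Every element of $\Aut(K/k)$ extends to $\Omega$, and we may therefore regard $\delta$ as a function on $\Aut(K/k)$. The function
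\[
\ell(g):=\log\delta(g)+\log\delta(g\inv)
\]
is non-negative, symmetric and subadditive.

\begin{defn}
A subset of $\Aut(K/k)$ is \emph{bounded} if $\ell$ is bounded on it.
\end{defn}

A product of finitely many bounded sets is bounded. Note that a bounded set need not be relatively compact: if $K=k(t)$, then $\ell$ vanishes on the whole Cremona group.

The connection between degrees of iterated field automorphisms and the scale was observed by Chatzidakis--Hrushovski \cite{CH}. Combining the scale with bounded generation and Theorem~\ref{thm:BL}, as we do below, is a technique of Shalom--Willis \cite{SW}.

\begin{lem}\label{lem:cyclic}
If $g\in\Aut(K/k)$ satisfies $\liminf_{m\to\infty}\ell(g^m)/m=0$, then $\grp g$ is bounded.
\end{lem}

\begin{proof}
Extend $g$ to an element of $\mathcal G$, again denoted by $g$. Theorem~\ref{thm:Moller} gives $s(g)=s(g\inv)=1$, so $g$ normalizes a compact open subgroup $V\leq\mathcal G$. For all $m\in\Zb$, we then have
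\[
\delta(g^m)\leq[U:U\cap V]\,[V:V\cap g^mUg^{-m}]=[U:U\cap V]\,[V:V\cap U].\qedhere
\]
\end{proof}

\subsection{Invariant subfields}

\begin{prop}\label{prop:subfield}
Let $\Lambda\leq\Aut(K/k)$ be a bounded subgroup. There is a $\Lambda$-invariant field $E$ with $k\subseteq E\subseteq K$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $K$ is algebraic over $E$.
\item $E$ is purely inseparable over a finitely generated extension of $k$.
\end{enumerate}
In particular, in characteristic zero, $E$ is finitely generated over $k$.
\end{prop}

\begin{proof}
Let $\widetilde\Lambda\leq\mathcal G$ be the group of all extensions to $\Omega$ of elements of $\Lambda$. The compact group $R:=\Aut(\Omega/K)$ is a normal subgroup of $\widetilde\Lambda$. Since $\delta$ is bounded on $\widetilde\Lambda$, Theorem~\ref{thm:BL} provides a compact open subgroup $V\leq\mathcal G$ normalized by $\widetilde\Lambda$. Replacing $V$ by $VR$, we may assume that $R\leq V$. Let $\Omega^V$ be the fixed field of $V$, and set $E:=K\cap\Omega^V$. This field contains $k$ and is $\Lambda$-invariant.

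The orbits of $V$ on $\Omega$ are finite, so $\Omega$ is algebraic over $\Omega^V$. As $R\leq V$, we have $\Omega^V\subseteq K\pf$. Every element of $\Omega^V$ thus has a $p^j$-th power in $E$ for some $j$, and (i) follows.

Since $V$ is open, it contains $\Aut(\Omega/F)$ for some finite extension $F$ of $k(t)$. Hence $E\subseteq F\pf$, and $E$ is purely inseparable over $E\cap F$. The latter field is finitely generated over $k$, which proves (ii).
\end{proof}

\subsection{An application}

We recall the birational case of the result that we are about to prove.

\begin{thm}[{Cantat--Xie, \cite{CX}}]\label{thm:CX}
Let $N\geq3$, and let $X$ be an irreducible complex projective variety. If a finite index subgroup of $\SL_N(\Zb)$ embeds in $\Bir(X)$, then $\dim X\geq N-1$.
\end{thm}

\begin{thm}\label{thm:SLN}
Let $N\geq3$. Suppose that $k$ has characteristic zero and that $K/k$ has transcendence degree $n<N-1$. Then every homomorphism $\rho\colon\SL_N(\Zb)\to\Aut(K/k)$ has relatively compact image.
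\end{thm}

\begin{proof}
For distinct indices $i,j,l$, the elementary matrices satisfy $e_{ij}^{m^2}=[e_{il}^m,e_{lj}^m]$. Hence $\ell(\rho(e_{ij})^{m^2})=O(m)$, and $\rho(\grp{e_{ij}})$ is bounded by Lemma~\ref{lem:cyclic}. By the theorem of Carter--Keller \cite{CK}, the group $\SL_N(\Zb)$ is a product of finitely many subgroups of the form $\grp{e_{ij}}$. The image of $\rho$ is therefore bounded. Let $E$ be the invariant field given by Proposition~\ref{prop:subfield}; it is finitely generated over $k$, of transcendence degree $n$.

The algebraic closure $k'$ of $k$ in $E$ is finite over $k$, so some torsion-free finite index subgroup $\Gamma_0\leq\SL_N(\Zb)$ acts trivially on $k'$. The field $E$ is the function field of a geometrically irreducible projective $k'$-variety $X$ of dimension $n$, and $\Gamma_0$ acts on $X$ birationally. Since $\Gamma_0$ is finitely generated, the variety and the action are defined over a finitely generated subfield of $k'$, which we may embed in $\Cb$. Changing the base field does not change the kernel of the action. By Theorem~\ref{thm:CX}, this kernel is non-trivial.

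The normal subgroup theorem \cite[Chapter~IV]{Margulis} implies that every non-trivial normal subgroup of $\Gamma_0$ has finite index. Thus $\rho$ maps a finite index subgroup of $\SL_N(\Zb)$ into the compact group $\Aut(K/E)$.
\end{proof}

\section{Groups with no action in finite transcendence degree}\label{sec:none}

\subsection{The word problem in bounded subgroups}

For finitely generated extensions, the next lemma is due to Cornulier \cite{Cornulier}. We need to allow inseparable extensions of infinite degree, so we give the argument.

\begin{lem}\label{lem:wp}
Let $E$ be purely inseparable over a finitely generated extension $k(x_1,\dots,x_r)$ of $k$. Then every finitely generated subgroup $H\leq\Aut(E/k)$ has solvable word problem.
\end{lem}

\begin{proof}
The action of $H$ extends uniquely to $E\pf$. Let $S$ be a finite symmetric generating set of $H$. For $\sigma\in S$ and $1\leq i\leq r$, some power $\sigma(x_i)^{p^j}$ is a rational expression in $x_1,\dots,x_r$ with coefficients in $k$. Let $F$ be the field generated by the $x_i$ and by the finitely many coefficients that appear. Each $\sigma\in S$ maps $F$ into $F\pf$, so $F\pf$ is $H$-invariant.

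The field $F$ is a finite extension of a field of rational functions over the prime field. Its operations and its equality relation are therefore computable. The same is true of $F\pf$, whose elements can be written as $y^{1/p^j}$, with $y$ a rational expression in the generators of $F$. Each $\sigma\in S$ acts computably on such expressions, by substituting the images of the generators. Given a word in $S$, we can thus decide whether it fixes $x_1,\dots,x_r$. This happens exactly when the word is trivial in $H$.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $\Lambda$ be a finitely generated group all of whose non-trivial quotients have unsolvable word problem, and let $K/k$ have finite transcendence degree. Then every homomorphism $\rho\colon\Lambda\to\Aut(K/k)$ with bounded image is trivial.
\end{prop}

\begin{proof}
Let $E$ be the field obtained by applying Proposition~\ref{prop:subfield} to $\rho(\Lambda)$. By Lemma~\ref{lem:wp}, the image of $\Lambda$ in $\Aut(E/k)$ has solvable word problem, so it is trivial. Hence $\rho(\Lambda)$ lies in the profinite group $\Aut(K/E)$. Finite groups have solvable word problem, so $\Lambda$ has no non-trivial finite quotient. We conclude that $\rho(\Lambda)$ is trivial.
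\end{proof}

\subsection{Finitely presented groups}

Any countable group can be made bounded by placing it in a suitable overgroup. For this we use the classical embedding of Higman--Neumann--Neumann \cite{HNN}, in which all the given elements are expressed by words with the same number of syllables.

\begin{lem}\label{lem:HNN}
Every countable group $\Lambda$ embeds in a finitely generated group $\Lambda^*$ with the following property: for every extension $K/k$ of finite transcendence degree and every homomorphism $\rho\colon\Lambda^*\to\Aut(K/k)$, the subgroup $\rho(\Lambda)$ is bounded. If $\Lambda$ is finitely presented, then $\Lambda^*$ can be taken to be recursively presented.
\end{lem}

\begin{proof}
List the elements of $\Lambda$ as $\lambda_0,\lambda_1,\dots$, allowing repetitions. If $\Lambda$ is finitely presented, we use a computable list of all words in its generators. Form the free product of $\Lambda$ with the free group on $a$ and $b$. The elements $b^{-i}ab^i$, for $i\geq0$, freely generate a free subgroup. So do the elements $\lambda_ia^{-i}ba^i$, as one sees by projecting to $\grp{a,b}$. We may thus form the HNN extension with stable letter $c$ and relations
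\begin{equation}\label{eq:HNN}
c\,b^{-i}ab^i\,c\inv=\lambda_i\,a^{-i}ba^i\qquad(i\geq0).
\end{equation}
The elements $a$ and $b$ have infinite order, so two further HNN extensions add letters $u$ and $v$ with
\[
uau\inv=a^2,\qquad vbv\inv=b^2.
\]
Let $\Lambda^*$ be the resulting group. It contains $\Lambda$, it is generated by $a,b,c,u,v$, and it is recursively presented if $\Lambda$ is finitely presented.

Let $\rho$ be as in the statement. From $a^{2^j}=u^jau^{-j}$ we obtain
\[
\ell\bigl(\rho(a)^{2^j}\bigr)\leq 2j\,\ell(\rho(u))+\ell(\rho(a)).
\]
By Lemma~\ref{lem:cyclic}, the group $\rho(\grp a)$ is bounded. The same applies to $\rho(\grp b)$. The relations \eqref{eq:HNN} show that
\[
\Lambda\subseteq c\,\grp b\,a\,\grp b\,c\inv\,\grp a\,b\inv\,\grp a .
\]
Hence $\rho(\Lambda)$ lies in a product of finitely many bounded sets, and it is bounded.
\end{proof}

\begin{thm}\label{thm:fp}
Every finitely presented group $\Delta$ embeds in a non-trivial finitely presented group $\Gamma$ such that, for every extension $K/k$ of finite transcendence degree, every homomorphism $\Gamma\to\Aut(K/k)$ is trivial.
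\end{thm}

\begin{proof}
Let $\Lambda$ be the group of Theorem~\ref{thm:comb}\ref{it:Miller}, choose $1\neq w\in\Lambda$, and let $\Lambda^*$ be as in Lemma~\ref{lem:HNN}. By parts \ref{it:Higman} and \ref{it:Rabin} of Theorem~\ref{thm:comb}, the free product $\Lambda^**\Delta$ embeds in a finitely presented group $\Gamma$ that is normally generated by $w$.

Let $\rho\colon\Gamma\to\Aut(K/k)$ be a homomorphism. Lemma~\ref{lem:HNN} shows that $\rho(\Lambda)$ is bounded, so it is trivial by Proposition~\ref{prop:trivial}. Thus $\rho(w)=1$, and $\rho$ is trivial.
\end{proof}

\subsection{Compactly generated simple groups}

\begin{cor}\label{cor:simple}
There is an abstractly simple group $G\in\Ss$ such that, for every extension $K/k$ of finite transcendence degree, every abstract homomorphism $G\to\Aut(K/k)$ is trivial.
\end{cor}

\begin{proof}
Let $\Gamma$ be the group of Theorem~\ref{thm:fp}, with $\Delta$ of order two. By Theorem~\ref{thm:comb}\ref{it:Schupp}, we may embed $\Gamma$ in a finitely generated simple group $M$. Consider the transitive action of $M$ on $M/\Delta$. Since $M$ is infinite and simple, the action is faithful and $M$ is generated by the point stabilizers. These stabilizers are finite, so $M$ is discrete, and hence closed, in $\Sym(M/\Delta)$.

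Theorem~\ref{thm:Smith} now yields an abstractly simple group $G:=\mathcal U(M,\Sym(3))\in\Ss$ containing $\Gamma$. The kernel of a homomorphism $G\to\Aut(K/k)$ contains $\Gamma$, so it is all of $G$.
\end{proof}

\section{Passing to a closed subgroup}\label{sec:closed}

Following an idea of Fried--Koll\'ar \cite{FK}, we remove unwanted automorphisms of a field by adjoining algebraic elements that mark the data to be preserved. The marking uses many new variables. They are all placed in the ground field, so the transcendence degree does not change.

\subsection{A family of cubic extensions}

For an element $w$ of a field, put $P_w(Z):=Z^3+wZ+w$. A \textit{linear form} is a non-zero homogeneous polynomial of degree one.

\begin{lem}\label{lem:cubic}
Let $L$ be a field, $F=L(\mathbf a)$ be the field of rational functions in a set of variables $\mathbf a$, and $W\subseteq L[\mathbf a]$ be a set of pairwise non-proportional linear forms. For each $w\in W$, choose a root $z_w$ of $P_w$ in an algebraic closure of $F$, and put $F_W:=F(z_w\mid w\in W)$.
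\begin{enumerate}[label=(\roman*)]
\item\label{it:noroot} If $w_0\in L[\mathbf a]$ is a linear form that is proportional to no element of $W$, then $P_{w_0}$ has no root in $F_W$.
\item\label{it:degree} For every finite $W'\subseteq W$, we have $[F_{W'}:F]=3^{|W'|}$.
\item\label{it:unique} For $w\in W$, the only root of $P_w$ in $F_W$ is $z_w$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:noroot}. Let $\nu$ be the $w_0$-adic valuation of $F$, and take $w\in W$. The discriminant of $P_w$ is $-w^2(4w+27)$. The polynomial $4w+27$ has non-zero constant term unless the characteristic is three, in which case it equals $w$. In either case, $w_0$ does not divide the discriminant. Thus $P_w$ splits over an unramified extension of the completion of $F$ at $\nu$, and $\nu$ extends to a valuation of $F_W$ with value group $\Zb$. On the other hand, $P_{w_0}$ is an Eisenstein polynomial for $\nu$, so a root of it would have valuation $1/3$.

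\medskip\noindent
\ref{it:degree}. A cubic polynomial without a root is irreducible, so this follows from \ref{it:noroot} by induction on $|W'|$.

\medskip\noindent
\ref{it:unique}. Write $z:=z_w$. After a linear change of variables, we have $F=L'(w)$ with $w$ transcendental over a subfield $L'$. Since $w=-z^3/(z+1)$, the field $F(z)$ is the rational function field $L'(z)$, and
\[
P_w(Z)=(Z-z)\Bigl(Z^2+zZ+\frac{z^2}{z+1}\Bigr).
\]
A root of the quadratic factor would have $(z+1)$-adic valuation $-1/2$, so this factor is irreducible over $F(z)$. By \ref{it:degree}, every element of $F_W$ has odd degree over $F(z)$. The quadratic factor therefore has no root in $F_W$.
\end{proof}

\subsection{Realizing closed subgroups}

\begin{thm}\label{thm:closed}
Let $K_0/k_0$ be an extension of finite transcendence degree $n$, and let $G\leq\Aut(K_0/k_0)$ be closed. There are a purely transcendental extension $k$ of $k_0$ and an extension $K/k$ of transcendence degree $n$ such that $\Aut(K/k)$ is isomorphic to $G$ as a topological group.
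\end{thm}

\begin{proof}
Let $(X_i)_{i\in I}$ be a family consisting of all the $G$-orbits on the sets $K_0^m$, for $m\geq1$, with each orbit listed infinitely many times. If $X_i\subseteq K_0^m$, introduce new variables $\mathbf a_i=(a_{i,0},\dots,a_{i,m})$, and for $x=(x_1,\dots,x_m)\in X_i$ put
\[
w(i,x):=a_{i,0}+x_1a_{i,1}+\dots+x_ma_{i,m}.
\]
Let $\mathbf a$ be the set of all these variables and $W$ be the set of all these forms. The forms are pairwise non-proportional. In the notation of Lemma~\ref{lem:cubic}, define
\[
k:=k_0(\mathbf a),\qquad F:=K_0(\mathbf a),\qquad K:=F_W.
\]
The extension $K/k$ has transcendence degree $n$.

The group $G$ acts on $F$ fixing the variables, and it permutes $W$. By Lemma~\ref{lem:cubic}\ref{it:degree}, the field $K$ is the quotient of the polynomial ring $F[Z_w\mid w\in W]$ by the ideal generated by the $P_w(Z_w)$. The action of $G$ therefore extends to $K$ by the rule $g(z_w)=z_{g(w)}$. Each generator of $K$ has open stabilizer, and a transcendence basis of $K_0/k_0$ has compact stabilizer because $G$ is closed. By Lemma~\ref{lem:embedding}, the map $G\to\Aut(K/k)$ is an isomorphism onto its image. It remains to show that it is surjective.

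Let $\sigma\in\Aut(K/k)$ and $x\in K_0^m$. We claim that $\sigma(x)$ lies in the $G$-orbit of $x$. For $i\in I$, let $L_i$ be the field generated over $K_0$ by all the $\mathbf a_j$ and $z_{w(j,y)}$ with $j\neq i$. The variables $\mathbf a_i$ are algebraically independent over $L_i$, and
\[
K=L_i(\mathbf a_i)\bigl(z_{w(i,y)}\mid y\in X_i\bigr).
\]
Each element of $K$ lies in $L_i$ for all but finitely many $i$. We may thus choose $i$ so that $X_i$ is the orbit of $x$ and all coordinates of $\sigma(x)$ lie in $L_i$. Then
\[
w_0:=\sigma(w(i,x))=a_{i,0}+\sigma(x_1)a_{i,1}+\dots+\sigma(x_m)a_{i,m}
\]
is a linear form over $L_i$, and $P_{w_0}$ has the root $\sigma(z_{w(i,x)})$ in $K$. Lemma~\ref{lem:cubic}\ref{it:noroot}, applied over $L_i$, shows that $w_0$ is proportional to $w(i,y)$ for some $y\in X_i$. Comparing coefficients gives $\sigma(x)=y$, which proves the claim.

Applying the claim to $\sigma$ and $\sigma\inv$, we see that $\sigma$ preserves $K_0$ and agrees with an element of $G$ on each finite subset of $K_0$. As $G$ is closed, the restriction of $\sigma$ to $K_0$ is an element $g\in G$. The automorphism $g\inv\sigma$ is trivial on $F$, so it fixes each $z_w$ by Lemma~\ref{lem:cubic}\ref{it:unique}. Hence $\sigma=g$.
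\end{proof}

\begin{cor}\label{cor:SLN}
For $N\geq3$, the discrete group $\PSL_N(\Zb)$ is Galois in dimension $n$ over a field of characteristic zero if and only if $n\geq N-1$.
\end{cor}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:SLN}. Conversely, the action on projective space embeds $\PSL_N(\Zb)$ in the discrete group $\Aut(\Qb(t_1,\dots,t_{N-1})/\Qb)$, and Theorem~\ref{thm:closed} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The automorphism group of a regular tree}\label{sec:regular}

Let $k$ be an algebraically closed field with a non-trivial valuation. Such fields exist in every characteristic: one may take an algebraic closure of $\Qb$, or of a rational function field over $\Fb_p$. Let $\Oc$ be the valuation ring and $\kappa$ be the residue field, which is algebraically closed. We write $c\mapsto\tilde c$ for reduction from $\Oc$ to $\kappa$.

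Fix a prime $d\geq3$ different from the characteristic of $\kappa$. Choose distinct non-zero elements $c_1,\dots,c_{d-2}\in\Oc$, and put
\[
f(X):=X^2(X-c_1)\cdots(X-c_{d-2}).
\]
The derivative of $\tilde f$ is non-zero, so there is $a\in\Oc$ such that $\tilde f(X)-\tilde f(\tilde a)$ has $d$ distinct roots in $\kappa$. Since $\tilde f$ has a multiple root, we have $\tilde f(\tilde a)\neq0$. Finally, choose a non-zero $\varepsilon\in\Oc$ with $\tilde\varepsilon=0$, and consider the involution
\[
\mu(X):=a+\frac{\varepsilon}{X-a}.
\]

Let $T$ be the $d$-regular tree. Edges are oriented, $\ol e$ is the reverse of $e$, and $E(v)$ is the set of edges with origin $v$. Let $\Omega$ be an algebraic closure of the rational function field $k(t)$. For $y\in\Omega\setminus k$, the polynomial $f(X)-y$ has $d$ distinct roots, and none of them lies in $k$.

\begin{defn}
A \emph{labeling} of $T$ assigns to each edge $e$ an element $x_e\in\Omega\setminus k$ such that
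\begin{enumerate}[label=(\roman*)]
\item $x_{\ol e}=\mu(x_e)$ for every edge $e$; and
\item for every vertex $v$, there is $y_v\in\Omega\setminus k$ such that the elements $x_e$ with $e\in E(v)$ are the $d$ roots of $f(X)-y_v$.
\end{enumerate}
We write $k(x)$ for the field generated over $k$ by all the labels.
\end{defn}

Labelings exist. Give one edge the label $t$ and work outward: at each new vertex, one outgoing edge is already labeled, and the remaining roots can be assigned in any order. Every label is algebraic over every other, so $k(x)/k$ has transcendence degree one.

Fix a labeling $x$ and an edge $e$. The labels of the other $d-1$ edges at the origin of $e$ are the roots of
\[
q_e(X):=\frac{f(X)-f(x_e)}{X-x_e}.
\]
Deleting $e$ and $\ol e$ leaves two half-trees. Let $T_e$ be the one containing the terminus of $e$, and let $M_e$ be the field generated over $k$ by the labels of all edges with origin in $T_e$. Note that $x_e=\mu(x_{\ol e})$ lies in $M_e$.

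The next lemma is an argument by disjoint ramification, of the kind used by Odoni \cite{Odoni} for iterates of a polynomial. The involution $\mu$ has been chosen to keep an entire half-tree away from the critical points of $f$.

\begin{lem}\label{lem:full}
The Galois group of $q_e$ over $M_e$ is the full symmetric group on its $d-1$ roots.
\end{lem}

\begin{proof}
Put $z:=x_e$. Embed $k(z)$ in the field of Laurent series $k((s))$ by sending $z$ to $c_1+s$, and extend this to an embedding of $\Omega$ in an algebraic closure of $k((s))$.

We first show that $M_e\subseteq k((s))$. Let $\xi\in k[[s]]$ have constant term $\xi(0)\in\Oc$. Call $\xi$ \textit{inner} if $\xi(0)$ reduces to $\tilde a$, and \textit{outer} otherwise. If $\xi$ is outer, then $\mu(\xi)$ is inner. If $\xi$ is inner, then the roots of $f(X)-f(\xi(0))$ lie in $\Oc$ and have $d$ distinct reductions, by the choice of $a$. Hensel's lemma in $k[[s]]$ then shows that all roots of $f(X)-f(\xi)$ lie in $k[[s]]$, and that those other than $\xi$ are outer. Now $z$ is outer, because $\tilde f(\tilde c_1)=0\neq\tilde f(\tilde a)$. By induction on the distance from $e$, at each vertex of $T_e$ the edge pointing toward the origin of $e$ has an inner label, and the other outgoing edges have outer labels. In particular, all these labels lie in $k[[s]]$.

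We next factor $q_e$ over $k((s))$. Modulo $s$, it equals $X^2\prod_{i\geq2}(X-c_i)$. Hensel's lemma gives
\[
q_e(X)=h(X)\prod_{i=2}^{d-2}(X-\gamma_i),
\]
where the $\gamma_i$ are units of $k[[s]]$ and $h$ is monic with $h\equiv X^2$ modulo $s$. Since $c_1$ is a simple non-zero root of $f$, the element $q_e(0)=f(z)/z$ has $s$-adic valuation one. Hence $h$ is an Eisenstein polynomial. As $q_e$ is separable, its Galois group over $k((s))$ is generated by a transposition. It follows that the Galois group $A$ of $q_e$ over $M_e$ contains a transposition.

Put $y:=f(z)$. The polynomial $f(X)-y$ is irreducible over $k(y)$, and its Galois group contains $A$. A transitive group of prime degree that contains a transposition is the full symmetric group. Passing to the stabilizer of $z$, we see that the Galois group of $q_e$ over $k(z)$ is $\Sym(d-1)$.

Finally, the set of generators of $M_e$ is determined by $z$ alone: it is obtained by repeatedly applying $\mu$ and passing to all the other points in the same fiber of $f$. This set is invariant under $\Aut(\Omega/k(z))$, so $M_e$ is normal over $k(z)$. Thus $A$ is a normal subgroup of $\Sym(d-1)$ containing a transposition, and $A=\Sym(d-1)$.
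\end{proof}

\begin{lem}\label{lem:conjugate}
For any two labelings $x$ and $x'$, there is a $k$-isomorphism $k(x)\to k(x')$ that sends $x_e$ to $x'_e$ for every edge $e$.
\end{lem}

\begin{proof}
List the vertices as $v_0,v_1,\dots$ so that each initial segment spans a subtree. Choose any $e_0\in E(v_0)$, and for $i\geq1$ let $e_i\in E(v_i)$ be the edge that leads to an earlier vertex. Put
\[
F_0:=k(x_{e_0}),\qquad F_{i+1}:=F_i(x_e\mid e\in E(v_i)),
\]
and define $F_i'$ in the same way from $x'$. We have $x_{e_i}\in F_i\subseteq M_{e_i}$, and $F_{i+1}$ is the splitting field of $q_{e_i}$ over $F_i$. By Lemma~\ref{lem:full}, its Galois group over $F_i$ is the full symmetric group on the roots.

We construct compatible isomorphisms $\phi_i\colon F_i\to F_i'$ that match the labels generating these fields. The map $\phi_0$ exists because $x_{e_0}$ and $x'_{e_0}$ are transcendental. Given $\phi_i$, we have $\phi_i(x_{e_i})=x'_{e_i}$, so $\phi_i$ extends to an isomorphism of splitting fields $F_{i+1}\to F_{i+1}'$. Composing with a suitable element of the Galois group, we obtain an extension $\phi_{i+1}$ that sends $x_e$ to $x'_e$ for all $e\in E(v_i)$. The union of the $\phi_i$ is the required isomorphism.
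\end{proof}

\begin{prop}\label{prop:AutT}
Let $x$ be a labeling and $K:=k(x)$. The rule $g(x_e)=x_{ge}$ defines a faithful action of $\Aut(T)$ on $K$ by $k$-automorphisms. The stabilizer of $x_e$ equals the stabilizer of $e$, and every element of $K$ has open stabilizer.
\end{prop}

\begin{proof}
For $g\in\Aut(T)$, the map $e\mapsto x_{ge}$ is a labeling with the same set of values as $x$. Lemma~\ref{lem:conjugate} thus gives the action. The remaining assertions follow once we know that distinct edges have distinct labels.

Suppose that $x_e=x_{e'}$ with $e\neq e'$. The fixed points of $\mu$ lie in $k$, so $e'\neq\ol e$. Reversing both edges if necessary, we may assume that $e'$ points away from $e$. Since $d\geq3$, some $g\in\Aut(T)$ fixes $e$ and the origin of $e'$, but moves $e'$. Then
\[
x_{ge'}=g(x_{e'})=g(x_e)=x_e=x_{e'}.
\]
This is impossible, as $e'$ and $ge'$ are distinct edges with the same origin.
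\end{proof}

\subsection{Groups acting on products of trees}

\begin{thm}\label{thm:trees}
Let $T_1,\dots,T_n$ be trees of bounded valence. Every closed subgroup of $\Aut(T_1)\times\dots\times\Aut(T_n)$ is Galois in dimension $n$, in every characteristic.
\end{thm}

\begin{proof}
Take $k$, $d$ and $T$ as in \S\ref{sec:regular}, with $k$ of the desired characteristic and $d$ larger than all the valences. To each vertex $v$ of $T_i$, join the roots of $d-\deg(v)$ numbered copies of the rooted $(d-1)$-ary tree. The result is a $d$-regular tree. Automorphisms of $T_i$ extend to it by permuting the attached copies and preserving their numbers. This identifies $\Aut(T_i)$ with a closed subgroup of $\Aut(T)$.

Let $K$ be the field of Proposition~\ref{prop:AutT}. Since $k$ is algebraically closed, the tensor product over $k$ of $n$ copies of $K$ is a domain. Its field of fractions $K_0$ has transcendence degree $n$, and $\Aut(T)^n$ acts on it faithfully with open stabilizers. For any edge $e$, the $n$ copies of $x_e$ have compact pointwise stabilizer. By Lemma~\ref{lem:embedding}, the group $\Aut(T)^n$ is a closed subgroup of $\Aut(K_0/k)$. The result now follows from Theorem~\ref{thm:closed}.
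\end{proof}

\begin{cor}\label{cor:cover}
Let $G$ be a compactly generated \tdlc group with a compact open subgroup $U$ that contains no non-trivial normal subgroup of $G$. Then $G\simeq\widetilde G/D$, where $\widetilde G$ is Galois in dimension one and $D$ is a discrete free normal subgroup. This applies to every $G\in\Ss$.
\end{cor}

\begin{proof}
The set $G/U$ is the vertex set of a connected locally finite graph $X$ on which $G$ acts \cite{Abels}. By the hypothesis on $U$, this action identifies $G$ with a closed subgroup of $\Aut(X)$. The lifts of the elements of $G$ to the universal cover of $X$ form a closed group $\widetilde G$ of automorphisms of a regular tree of finite valence. The group $D$ of deck transformations is free, discrete and normal in $\widetilde G$, and the quotient is $G$. Theorem~\ref{thm:trees} applies to $\widetilde G$.

If $G\in\Ss$, then the normal core of any proper compact open subgroup is trivial, so the hypothesis is satisfied.
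\end{proof}

In view of Corollary~\ref{cor:simple}, the class of Galois groups is not stable under quotients by discrete normal subgroups. Our methods leave the following questions open.

\begin{qu}
Is Neretin's group of almost automorphisms of a regular tree Galois?
\end{qu}

\begin{qu}
Let $q$ be a prime, and suppose that $\PSL_N(\Qb_q)$ is Galois in dimension $n$. Must $n$ be at least $N-1$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{Abels} H. Abels, Specker-Kompaktifizierungen von lokal kompakten topologischen Gruppen, \emph{Math. Z.} 135 (1974).

\bibitem{BL} G. M. Bergman and H. W. Lenstra, Jr., Subgroups close to normal subgroups, \emph{J. Algebra} 127 (1989).

\bibitem{BM1} M. Burger and S. Mozes, Groups acting on trees: from local to global structure, \emph{Publ. Math. IH\'ES} 92 (2000), 113--150.

\bibitem{BM2} M. Burger and S. Mozes, Lattices in product of trees, \emph{Publ. Math. IH\'ES} 92 (2000), 151--194.

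\bibitem{CX} S. Cantat and J. Xie, Algebraic actions of discrete groups: the $p$-adic method, \emph{Acta Math.} 220 (2018).

\bibitem{CM} P.-E. Caprace and N. Monod, Future directions in locally compact groups: a tentative problem list, in \emph{New directions in locally compact groups}, London Math. Soc. Lecture Note Ser. 447, Cambridge Univ. Press, 2018.

\bibitem{CK} D. Carter and G. Keller, Bounded elementary generation of $\SL_n(\mathcal O)$, \emph{Amer. J. Math.} 105 (1983).

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, An invariant for difference field extensions, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 21 (2012).

\bibitem{Cornulier} Y. Cornulier, Sofic profile and computability of Cremona groups, \emph{Michigan Math. J.} 62 (2013).

\bibitem{DG} M. Dugas and R. G\"obel, All infinite groups are Galois groups over any field, \emph{Trans. Amer. Math. Soc.} 304 (1987).

\bibitem{FK} E. Fried and J. Koll\'ar, Automorphism groups of fields, in \emph{Universal algebra (Esztergom, 1977)}, Colloq. Math. Soc. J\'anos Bolyai 29, North-Holland, 1982.

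\bibitem{Higman} G. Higman, Subgroups of finitely presented groups, \emph{Proc. Roy. Soc. London Ser. A} 262 (1961).

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 24 (1949).

\bibitem{Krish} R. Krishnamoorthy, Correspondences without a core, \emph{Algebra Number Theory} 12 (2018).

\bibitem{Leptin} H. Leptin, Ein Darstellungssatz f\"ur kompakte, total unzusammenh\"angende Gruppen, \emph{Arch. Math.} 6 (1955).

\bibitem{Margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Miller81} C. F. Miller III, The word problem in quotients of a group, in \emph{Aspects of effective algebra (Clayton, 1979)}, Upside Down A Book Co., 1981.

\bibitem{Miller92} C. F. Miller III, Decision problems for groups: survey and reflections, in \emph{Algorithms and classification in combinatorial group theory}, MSRI Publ. 23, Springer, 1992.

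\bibitem{Moller} R. G. M\"oller, Structure theory of totally disconnected locally compact groups via graphs and permutations, \emph{Canad. J. Math.} 54 (2002).

\bibitem{Odoni} R. W. K. Odoni, The Galois theory of iterates and composites of polynomials, \emph{Proc. London Math. Soc.} (3) 51 (1985).

\bibitem{PSS} I. I. Piatetski-Shapiro and I. R. Shafarevich, Galois theory of transcendental extensions and uniformization, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 30 (1966).

\bibitem{Rovinsky} M. Rovinsky, Motives and admissible representations of automorphism groups of fields, \emph{Math. Z.} 249 (2005).

\bibitem{Schlichting} G. Schlichting, Operationen mit periodischen Stabilisatoren, \emph{Arch. Math.} 34 (1980).

\bibitem{Schupp} P. E. Schupp, Embeddings into simple groups, \emph{J. London Math. Soc.} (2) 13 (1976).

\bibitem{SW} Y. Shalom and G. A. Willis, Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity, \emph{Geom. Funct. Anal.} 23 (2013).

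\bibitem{Shimura} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem{Smith} S. M. Smith, A product for permutation groups and topological groups, \emph{Duke Math. J.} 166 (2017).

\bibitem{Tits} J. Tits, Sur le groupe des automorphismes d'un arbre, in \emph{Essays on topology and related topics}, Springer, 1970.

\bibitem{Waterhouse} W. C. Waterhouse, Profinite groups are Galois groups, \emph{Proc. Amer. Math. Soc.} 42 (1974).

\bibitem{Willis94} G. A. Willis, The structure of totally disconnected, locally compact groups, \emph{Math. Ann.} 300 (1994).

\bibitem{Willis01} G. A. Willis, Further properties of the scale function on a totally disconnected group, \emph{J. Algebra} 237 (2001).

\end{thebibliography}

\end{document}
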